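\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,cmll}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathbin{::}}
\newcommand{\meas}[1]{\llbracket #1\rrbracket}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\bb}{{\perp\perp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\cB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Fax}{\mathrm{Fax}}
\newcommand{\Neg}{\mathbf{Neg}}
\newcommand{\Dai}{\mathrm{Dai}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ELLp}{\mathrm{ELL}_{\mathrm{pol}}}
\newcommand{\up}{{\uparrow}}

\title{Interaction Graphs: a Short Proof of Soundness\\ for Elementary Exponentials}
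\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seiller interprets second-order Elementary Linear Logic in a Geometry of Interaction built from graphings. We give a short, self-contained proof of soundness for this interpretation. Its main device is a mixed-radix expansion of the unit interval, in which promotion and contraction are rearrangements of digits. The published statement needs amending: it fails when certain formulas denote the conduct of all projects, and its underlying measurement is incompatible with dilations unless it is two-valued. We exhibit these failures and prove the theorem under hypotheses that exclude them. We also give a variant of the interpretation which needs no hypothesis on the formulas.
\end{abstract}

\section{Introduction}

\subsection{Geometry of Interaction and Graphings}

Girard's Geometry of Interaction \cite{towards} turns a proof into a device that can be run, and cut elimination into the running of two devices against each other. Formulas come afterwards, as sets of devices that pass a common family of tests. In Seiller's Interaction Graphs \cite{add,graphings} the devices, called \emph{projects}, are made of weighted graphs realised on a measure space. A test measures the circuits formed by two projects, and the resulting types are called \emph{conducts}.

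The paper \cite{exp} adds the exponentials of Elementary Linear Logic \cite{lll,dj}. Its main theorem, which closes its Section~7, says that each proof of a polarised second-order calculus $\ELLp$ is interpreted by a successful project lying in the conduct of its conclusion. The argument goes through thick graphs, perennial conducts, a path-by-path analysis of binary promotion and a second pair of additives. It imports the multiplicatives, additives and quantifiers from \cite{add,graphings}.

The closest later work is \cite{nda}, which checks promotion in a more compact presentation on the Hilbert cube and refers to earlier papers for the other rules. The model of \cite{full} has continuous dialects and is a different one. The account in \cite{lps} takes the exponential combinators of \cite{exp} as given.

\subsection{Contributions}

Our proof has three ingredients.
\begin{enumerate}
\item A project validates a sequent when it passes every product of tests, and generating sets of tests suffice. This settles most rules in one line each.
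\item Expand $y\in[0,1]$ in a mixed radix in which every base occurs infinitely often. The generators of Seiller's $\oc\cA$ are then exactly the elements of $\cA$ that keep their state in finitely many digits. This description is stable under shuffling digits, which gives promotion for any number of formulas at once. Binary digits lack this property, since a division into thirds depends on infinitely many of them.
\item Moving spare digits into the state gives contraction. The same map shows that formulas denote conducts of the expected polarity.
\end{enumerate}

We do not prove the statement of \cite{exp} word for word, because it is false: some provable sequents denote the empty conduct (Proposition~\ref{counter}). What we prove is the following.
\begin{itemize}
\item Theorem~\ref{main} is soundness for all the rules of $\ELLp$, with the connectives and the exponential of \cite{exp}. It assumes that certain formulas in the weakening, promotion and $\with$ rules do not denote the conduct of all projects. None of the three assumptions can be dropped.
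\item The model of \cite{exp} depends on a parameter $m$ and rests on the trefoil property. In the presence of dilations that property holds only if $m$ takes its values in $\{0,\infty\}$ (Proposition~\ref{nogo}). We treat that model for all such $m$. For arbitrary $m$ we use measure-preserving maps, and place the atoms on sets of infinite measure.
\item Theorem~\ref{guarded} removes the assumption on formulas. It modifies four clauses of the interpretation and restricts the context of the $\top$ rule.
\end{itemize}

Several ideas are borrowed. The first ingredient is the usual reasoning of phase semantics \cite{ll}. Mixed radices go back to Cantor \cite{cantor}. Our shuffle is the measure-theoretic form of the isomorphism between the universal UHF algebra and its tensor square \cite{glimm}, and Girard bases promotion on the analogous property of the hyperfinite factor \cite{goi5}. Keeping spare coordinates, and contracting by padding with empty states, are ideas of \cite{exp}. The proof of the trefoil property is Seiller's cutting of circuits \cite{add}, combined with a mass transport \cite{al}. The guards of Section~\ref{sec:guards} are a form of thunks \cite{thunks}.

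\subsection{Outline of the paper}

Section~\ref{sec:ig} sets up the model and Section~\ref{sec:exp} treats the exponential. Section~\ref{sec:sound} proves soundness. The two sections after it are not needed for that proof: Section~\ref{sec:neg} contains the counterexamples and Section~\ref{sec:guards} the variant. No result on interaction graphs is assumed.

\section{Interaction Graphs}\label{sec:ig}

\subsection{Basic Definitions}

We fix a measurable map $m:\,]0,1]\to[0,\infty]$ with $m(1)=\infty$, and we ignore null sets. We work in either of two settings, each given by a monoid $\mathfrak m$ of maps $\R\to\R$ and a set $U$ on which atoms are placed.
\begin{itemize}
\item[(I)] $\mathfrak m$ consists of the measure-inflating maps of \cite{exp}. These send measurable sets to measurable sets, preserve null sets in both directions, and push Lebesgue measure to a constant multiple of itself. Here $U=[0,1[$, and $m$ takes only the values $0$ and $\infty$.
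\item[(P)] $\mathfrak m$ consists of the measure-preserving bijections, $U=\R$, and $m$ is arbitrary.
\end{itemize}
A \emph{carrier} is a measurable subset of $\R$. Two non-atomic $\sigma$-finite standard measure spaces of the same total measure are isomorphic (apply \cite[Theorem~17.41]{kechris} piece by piece). We therefore regard disjoint unions of carriers, and their products with standard probability spaces, as carriers. Nothing depends on the isomorphisms chosen.

\begin{definition}[Graphings]
A \emph{graphing} of carrier $V$ and \emph{dialect} $D$, a non-empty finite set of states with its uniform probability, is a countable family of edges. An edge has a weight in $]0,1]$ and is a map $(x,d)\mapsto(\phi(x),d')$ from a measurable subset of $V\times\{d\}$ to $V\times\{d'\}$, with $\phi\in\mathfrak m$. An \emph{arrow} is an edge together with a point of its source. Graphings with the same weighted arrows, counted with multiplicity, are identified.
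\end{definition}

Let $F,G$ have carriers $V,W$ and dialects $D,E$. Both act on $(V\cup W)\times D\times E$, each leaving the other's state unchanged. The weight $\omega$ of a walk is the product of the weights of its arrows, and $\ell$ is their number.

\begin{definition}[Execution and measurement]
The graphing $F\ex G$ has carrier $V\triangle W$ and dialect $D\times E$. Its arrows are the walks which alternate between $F$ and $G$ and have both ends over $V\triangle W$. A \emph{circuit} is a closed walk which alternates cyclically and is not a proper power of another such walk. We put
\begin{equation}\label{meas}
\meas{F,G}=\int\ \sum_{c\text{ circuit based at }z}\frac{m(\omega(c))}{\ell(c)}\ dz .
\end{equation}
\end{definition}

For measure-preserving edges this is Seiller's measurement, in the form displayed in \cite{nda}, with the sum taken over all base points. In setting (I) it only records whether the circuits with $m(\omega)=\infty$ are negligible.

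An \emph{idle factor} is a probability space by which the underlying space is multiplied, and on which all arrows act as the identity. Idle factors commute with execution and do not change \eqref{meas}.

\begin{proposition}[Trefoil property]\label{trefoil}
If no point lies in all three carriers, then $(F\ex G)\ex H$ and $\meas{F,G}+\meas{F\ex G,H}$ are symmetric in $F,G,H$, up to the order of the dialects.
\end{proposition}

\begin{proof}
Call a walk \emph{mixed} if consecutive arrows come from different graphings, and cut it at its $H$-arrows. An end of an $H$-arrow is not in both of the other carriers. Hence the arrows of $(F\ex G)\ex H$ are the mixed walks whose ends lie in a single carrier, and this description is symmetric. Likewise, a mixed circuit is either a circuit of $F$ and $G$, or can be read as a circuit of $F\ex G$ and $H$. The second reading keeps only the base points adjacent to an $H$-arrow.

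Discarding base points does not affect the integral. Give the mixed circuits the measure of their base points, separately for each word of edges. Moving the base point by one step is a bijection with finite orbits. For a measurable set $Y$ meeting every orbit, consider
\[\int_Y \frac{m(\omega(c))}{\#(Y\cap\text{orbit of }c)}\,dc .\]
In (P) the bijection preserves the measure, so this is the integral of $m(\omega)$ over a fundamental domain. In (I) it preserves null sets, so this is $0$ or $\infty$ according as the circuits with $m(\omega)=\infty$ are negligible or not. In both cases $Y$ is irrelevant. Thus $\meas{F,G}+\meas{F\ex G,H}$ is the integral \eqref{meas} taken over all mixed circuits, which is symmetric.
\end{proof}

\subsection{Projects and Conducts}

\begin{definition}[Projects]
A \emph{project} $a=(w(a),\sum_i\alpha_iF_i)$ consists of a \emph{wager} $w(a)\in\R\cup\{\infty\}$ and a non-empty finite formal sum of graphings of one carrier, with real coefficients. Its \emph{mass} is $\mu(a)=\sum_i\alpha_i$. For $b=(w(b),\sum_j\beta_jG_j)$ we put
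\[\sca{a,b}=w(a)\mu(b)+w(b)\mu(a)+\sum_{i,j}\alpha_i\beta_j\meas{F_i,G_j},\qquad
a\ex b=\Big(\sca{a,b},\sum_{i,j}\alpha_i\beta_j\,F_i\ex G_j\Big),\]
where $\infty$ is absorbing for all sums and products. When the carriers are disjoint we write $a\otimes b$ for $a\ex b$.

A project $(0,F)$ is \emph{balanced}. It is \emph{successful} if moreover all weights are $1$ and the arrows form a partial involution: at most one leaves each point, and the reverse of an arrow is an arrow.
\end{definition}

By Proposition~\ref{trefoil}, execution of projects is commutative and associative as long as no point lies in three carriers. In particular $\sca{a\ex b,c}=\sca{a,b\ex c}$. Projects are added and multiplied by scalars componentwise, and $\sca{\cdot,\cdot}$ is bilinear. We write $0_V$ for the balanced project on $V$ with no arrows.

Projects of the same carrier are \emph{orthogonal} if $\sca{a,b}\neq0,\infty$. A \emph{conduct} is a set $\cA=\cA^\bb$ of projects of a given carrier, and its \emph{tests} are the elements of $\cA^\perp$. We say that $E$ \emph{generates} $E^\bb$. A conduct is \emph{full} if it contains every project of its carrier, or equivalently has no test. It is \emph{proper} if it is neither empty nor full. A project orthogonal to nothing is \emph{null}, and a conduct containing one is full. The project $o=0\cdot0_V$ is null, and so is every $o\ex a$.

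Conducts are closed under non-zero scalars, and under the equivalence $a\approx b$ defined by $\sca{a,\cdot}=\sca{b,\cdot}$. Renaming a dialect, or multiplying it by an idle factor, gives an equivalent project. If a dialect splits into two parts of probabilities $p,q$ with no arrow between them, then \eqref{meas} gives
\begin{equation}\label{split}
(0,F)\approx p\,(0,F_1)+q\,(0,F_2),
\end{equation}
where $F_1,F_2$ are the restrictions of $F$ to the two parts.

A \emph{relocation} is a partial injection $u$ from a carrier $V$ to a carrier $W$ such that $u$ and $u^{-1}$ are, on countably many pieces, restrictions of maps of $\mathfrak m$. The successful project $\Fax_u$ on $V\sqcup W$ has the arrows $x\leftrightarrow u(x)$. The project $u(a)=\Fax_u\ex a$ is obtained by deleting the arrows of $a$ with an end outside the domain of $u$, and transporting the others. It has the wager and mass of $a$, and is successful if $a$ is. Associativity gives
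\begin{equation}\label{adj}
\sca{u(a),t}=\sca{\Fax_u,a\otimes t}=\sca{a,u^{-1}(t)}.
\end{equation}
In particular, bijective relocations preserve orthogonality. We write $\iota$ for any inclusion of carriers, and we extend relocations by the identity to the rest of a carrier.

For conducts of disjoint carriers we put
\[\cA\otimes\cB=\{a\otimes b\mid a\in\cA,\ b\in\cB\}^\bb,\qquad \cA\oplus\cB=(\iota\cA\cup\iota\cB)^\bb,\qquad \one=\{0_\emptyset\}^\bb,\qquad\zero=\emptyset,\]
and we define $\parr,\with,\bot,\top$ by duality.

\begin{lemma}[Tests]\label{tests}
Let $\cA_i=E_i^\perp$, for $1\le i\le n$, have disjoint carriers. The following are equivalent:
\begin{enumerate}
\item $f\in\cA_1\parr\dots\parr\cA_n$;
\item $f$ is orthogonal to $t_1\otimes\dots\otimes t_n$ whenever $t_i\in E_i$ for all $i$;
\item $f\ex\gamma\in\cA_n$ for every $\gamma=t_1\otimes\dots\otimes t_{n-1}$ with $t_i\in E_i$.
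\end{enumerate}
\end{lemma}

\begin{proof}
Associativity gives $(2)\Leftrightarrow(3)$. As (3) does not mention $E_n$, symmetry shows that (2) depends only on the $\cA_i$. So we may take $E_i=\cA_i^\perp$. Then $\cA_{n-1}\parr\cA_n$ is by definition the orthogonal of the set of products $t_{n-1}\otimes t_n$, and $(1)\Leftrightarrow(2)$ follows by induction on $n$.
\end{proof}

\begin{definition}[Behaviours and negative conducts]
A set of projects is \emph{wager-free} if all its wagers are $0$. It is \emph{inflatable} if it is closed under $a\mapsto a+\lambda0_V$ for all $\lambda\in\R$. A \emph{behaviour} is a conduct $\cA$ such that $\cA$ and $\cA^\perp$ are inflatable. A conduct is \emph{negative} if it is contained in $\Neg=\{a\mid w(a)=0,\ \mu(a)\ne0\}$.
\end{definition}

\begin{lemma}\label{wager}
If $E$ is wager-free, then $E^\perp$ is inflatable. If $E$ is non-empty and inflatable, then $E^\perp$ is wager-free. Consequently a behaviour, or a conduct generated by a wager-free set, is either full or wager-free. Moreover $\Neg=\Dai^\perp$, where $\Dai=\{(\lambda,\nu\emptyset)\mid\lambda\ne0,\ \nu\in\R\}$.
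\end{lemma}

\begin{proof}
The first two claims follow from
\begin{equation}\label{infl}
\sca{a+\lambda0_V,t}=\sca{a,t}+\lambda w(t).
\end{equation}
For the third, apply the second to the set of tests. The last follows from $\sca{a,(\lambda,\nu\emptyset)}=\lambda\mu(a)+\nu w(a)$.
\end{proof}

\section{The Exponential Connective}\label{sec:exp}

\subsection{States as Digits}

In \cite{exp}, the exponential multiplies a carrier by $[0,1]$, which is split into three copies of $[0,1]$. The first copy stores the state. The other two form a spare space $S=[0,1]^2$.

\begin{definition}[Exponential]
Put $\oc V=V\times[0,1]\times S$. Let $F$ have carrier $V$ and dialect $\{0,\dots,n-1\}$. Write a point of $\oc V$ as $(x,(d+z)/n,s)$, with $d$ an integer and $0\le z<1$. The graphing $\oc F$, which has a single state, acts as $F$ on $(x,d)$ and fixes $z$ and $s$. We put
\[\sharp\cA=\{(0,\oc F)\mid(0,F)\in\cA\},\qquad\oc\cA=(\sharp\cA)^\bb,\qquad\wn\cA=(\oc(\cA^\perp))^\perp .\]
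\end{definition}

Fix integers $r_1,r_2,\dots\ge2$ among which every integer $\ge2$ occurs infinitely often. The expansion $y=\sum_jy_j/(r_1\cdots r_j)$ identifies $[0,1]$ with the product probability space
\[K=\prod_{j\ge1}\{0,\dots,r_j-1\}.\]
For each $n\ge1$ we can match the digit positions of $n$ copies of $K$ with those of one copy, respecting the radices. This gives a measure-preserving bijection $\sigma:K^n\to K$, the \emph{shuffle}, which only rearranges digits.

For a finite set $J$ of positions, let $K_J$ be the corresponding finite factor of $K$. A graphing $G$ of carrier $V$ and dialect $K_J$ acts on $\oc V=V\times K\times S$, with the other digits and $S$ idle. The balanced single-state project obtained in this way is called \emph{local}, with \emph{core} $(0,G)$.

\begin{lemma}\label{local}
$\sharp\cA$ is the set of local projects which have a core in $\cA$.
\end{lemma}

\begin{proof}
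If $J=\{1,\dots,j\}$, the digits in $J$ number the $R=r_1\cdots r_j$ equal subintervals of $[0,1]$, and changing them translates one subinterval onto another. The local project with core $(0,G)$ is then $(0,\oc G)$. Any $J$ can be enlarged to such a set, which multiplies the dialect of the core by an idle factor.

Conversely, let $F$ have $n$ states, and choose $j$ such that $n$ divides $R$. Then $\oc F=\oc G$, where $G$ is $F$ with an idle factor of size $R/n$ in the least significant place.
\end{proof}

\subsection{Promotion and Contraction}

\begin{proposition}[Promotion]\label{prom}
To each successful $f$ on $V_0\sqcup\dots\sqcup V_n$ one can associate a successful $f^{\oc}$ on $\oc V_0\sqcup\dots\sqcup\oc V_n$ with the following property. Let $\cA_i$ be conducts on $V_i$, and suppose that $f\ex(a_1\otimes\dots\otimes a_n)$ belongs to $\cA_0$ and has wager $0$ for all balanced $a_i\in\cA_i$. Then
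\[f^{\oc}\in\wn(\cA_1^\perp)\parr\dots\parr\wn(\cA_n^\perp)\parr\oc\cA_0 .\]
\end{proposition}

\begin{proof}
Let $Y=K_0\times\dots\times K_n\times S$, where each $K_i$ is a copy of $K$. We identify $V_i\times Y$ with $\oc V_i$ by measure-preserving bijections $\rho_i:Y\to K\times S$. For $i\ge1$, let $\rho_i$ send the factor $K_i$ identically to $K$, and the product of all the other factors onto $S$. Let $\rho_0=\sigma\times\id_S$.

Since every size occurs as a radix, we may name the states of $f$ by the values of one digit of $K_0$ (or of no digit, if there is one state). Let $f^{\oc}$ be $f$ acting in this way on $\bigsqcup_iV_i\times Y$, with everything else idle. It is successful.

For $i\ge1$, let $h_i\in\sharp\cA_i$ have core $a_i\in\cA_i$. Seen through $\rho_i$, it is $a_i$ keeping its state in finitely many digits of $K_i$. So $f,a_1,\dots,a_n$ keep their states in independent coordinates, exactly as in the definition of execution. Hence $f^{\oc}\ex(h_1\otimes\dots\otimes h_n)$ is $f\ex(a_1\otimes\dots\otimes a_n)$, with the same wager, keeping its state in finitely many digits of $K_0\times\dots\times K_n$. Seen through $\rho_0$, it is local with a core in $\cA_0$. Lemmas~\ref{local} and~\ref{tests} conclude.
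\end{proof}

Fix an isomorphism $S\cong K\times S$, and use it to write the points of $\oc V$ as $(x,y,y',s)$. Define a measure-preserving bijection of $\oc V$ by
\[\theta(x,y,y',s)=(x,\sigma(y,y'),s).\]
A \emph{cylinder} is a non-empty subset $C\subset K$ defined by finitely many digits. We write $\theta_C$ for the restriction of $\theta$ to $\{y'\in C\}$.

\begin{proposition}[Contraction]\label{ctr}
Let $\cB$ be a behaviour on $V$. Then $\theta_C(\sharp\cB)\subset\sharp\cB$ for every cylinder $C$. Moreover there is a relocation $\delta:\oc V\to\oc V\sqcup\oc V$, depending only on $V$, which sends each element of $\sharp\cB$ to a tensor product of two elements of $\sharp\cB$.
\end{proposition}

\begin{proof}
Let $h$ be local with core $b\in\cB$. Add to its state the digits of $y'$ that define $C$. Then $\theta_C(h)$ is local, with a core that acts as $b$ on the states in $C$ and has no arrows on the others. By \eqref{split} this core is equivalent to $p\,b+(1-p)0_V$, where $p>0$ is the measure of $C$. It belongs to $\cB$ by scaling and inflation.

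Now take complementary cylinders $C,C'$. Let $\delta$ be $\theta_C$ into the first copy and $\theta_{C'}$ into the second. As $h$ fixes $y'$, we have $\delta(h)=\theta_C(h)\otimes\theta_{C'}(h)$.
\end{proof}

\section{Soundness for Polarised Conducts}\label{sec:sound}

\subsection{Sequent Calculus}

There are three kinds of formulas. Negation preserves the first and exchanges the other two.
\begin{align*}
B&::=X\mid X^\perp\mid\zero\mid\top\mid B\otimes B\mid B\parr B\mid B\oplus B\mid B\with B\mid\forall X\,B\mid\exists X\,B\mid N\otimes B\mid P\parr B\\
N&::=\one\mid\oc B\mid\oc N\mid N\otimes N\mid N\oplus N\mid N\with N\mid P\parr N\\
P&::=\bot\mid\wn B\mid\wn P\mid P\parr P\mid P\with P\mid P\oplus P\mid N\otimes P
\end{align*}
We write the sequent $\Delta\Vdash\Gamma;\Theta$ of \cite{exp} as $\vdash\Delta^\perp,\Gamma,\Theta$. A sequent is thus a list of formulas, at most one of which has kind $N$.

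\begin{definition}[The system $\ELLp$]
The rules are the following, where $A,A'$ have any kind, and all formulas and sequents must be well formed.
\[
\frac{}{\vdash B^\perp,B}\qquad
\frac{\vdash\Sigma,A\quad\vdash\Sigma',A^\perp}{\vdash\Sigma,\Sigma'}\qquad
\frac{\vdash\Sigma,A\quad\vdash\Sigma',A'}{\vdash\Sigma,\Sigma',A\otimes A'}\qquad
\frac{\vdash\Sigma,A,A'}{\vdash\Sigma,A\parr A'}\qquad
\frac{}{\vdash\one}\qquad
\frac{\vdash\Sigma}{\vdash\Sigma,\bot}
\]
\[
\frac{}{\vdash\Sigma,\top}\qquad
\frac{\vdash\Sigma,B_i}{\vdash\Sigma,B_1\oplus B_2}\qquad
\frac{\vdash\Sigma,B_1\quad\vdash\Sigma,B_2}{\vdash\Sigma,B_1\with B_2}\qquad
\frac{\vdash\Sigma,B}{\vdash\Sigma,\forall X\,B}\qquad
\frac{\vdash\Sigma,B[B'/X]}{\vdash\Sigma,\exists X\,B}
\]
\[
\frac{\vdash\Sigma}{\vdash\Sigma,N^\perp}\ \text{weakening}\qquad
\frac{\vdash\Sigma,\wn B,\wn B}{\vdash\Sigma,\wn B}\ \text{contraction}\qquad
\frac{\vdash\Sigma,A}{\vdash\wn\Sigma,\oc A}\ \text{promotion}
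\]
In the $\forall$ rule, the eigenvariable $X$ is not free in $\Sigma$.
\end{definition}

\begin{definition}[Interpretation of formulas]
The \emph{location} $|A|$ is $U$ for $X,X^\perp,\zero,\top$ and is empty for $\one,\bot$. Binary connectives take disjoint unions, quantifiers leave it unchanged, and $|\oc A|=|\wn A|=\oc|A|$. A \emph{basis} $\Phi$ assigns a behaviour on $U$ to each variable. The conduct $I_\Phi(A)$ on $|A|$ is defined by reading each connective as the operation of the same name, with
\[I_\Phi(\forall X\,B)=\bigcap_{\cA}I_{\Phi[X\mapsto\cA]}(B),\qquad I_\Phi(\exists X\,B)=\Big(\bigcup_{\cA}I_{\Phi[X\mapsto\cA]}(B)\Big)^\bb,\]
where $\cA$ ranges over the behaviours on $U$. A sequent denotes the $\parr$ of its formulas.
\end{definition}

The enumerations of occurrences used in \cite{exp} place these locations inside $\R$. They are bijective relocations, so they need no separate treatment.

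\subsection{Polarised Conducts}

We must check that formulas denote conducts of the announced kind. The only delicate point is to show that a project $h$ has wager $0$ when all the $h\ex a$ do, since $w(h)$ might be cancelled by the circuits between $h$ and $a$. The next notion excludes this.

\begin{definition}
A conduct is \emph{thin} if there are a measure-preserving bijection $\eta$ of its carrier, and sets $Z_1\supset Z_2\supset\cdots$ with negligible intersection, such that each restriction $\eta|_{Z_n}$ maps the conduct into itself.
\end{definition}

\begin{lemma}\label{thin}
The conduct $\one$ is thin, and so is $\oc\cB$ for every behaviour $\cB$. Thin conducts are closed under $(\cdot)^\perp$, $\otimes$, $\oplus$ and $\oc$.
\end{lemma}

\begin{proof}
By \eqref{adj}, if a relocation $u$ maps $E$ into $E^\bb$, then $u^{-1}$ maps $E^\perp$ into itself and $u$ maps $E^\bb$ into itself. This handles orthogonals, with $\eta^{-1}$ and the sets $\eta(Z_n)$. It also shows that we need only consider generators.

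The carrier of $\one$ is empty. For $\oc\cB$, take $\eta=\theta$, let $Z_n$ be the set where the first $n$ digits of $y'$ vanish, and apply Proposition~\ref{ctr}. For $\otimes$ and $\oplus$, take disjoint unions. For $\oc$, take $\eta\times\id$ and $Z_n\times K\times S$, noting that $(u\times\id)(\oc F)=\oc(uF)$.
\end{proof}

\begin{lemma}\label{detect}
Let $\cA$ be a non-empty conduct which is either inflatable, or negative and thin. If $\sca{h,a}=0$ for all $a\in\cA$, then $w(h)=0$. The carrier of $h$ may be larger than that of $\cA$.
\end{lemma}

\begin{proof}
In the first case use \eqref{infl}. In the second, pick $a\in\cA$ and put $a_n=\eta|_{Z_n}(a)\in\cA$. Then $0=\sca{h,a_n}=w(h)\mu(a)+\varepsilon_n$, where $\varepsilon_n$ is a fixed linear combination of finite integrals of the form \eqref{meas}. As $n$ grows, arrows are only deleted from $a_n$, and the remaining circuits are based over $\eta(Z_n)$. So $\varepsilon_n\to0$ by dominated convergence. Since $\mu(a)\neq0$, we get $w(h)=0$.
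\end{proof}

\begin{proposition}\label{kinds}
For every basis, a formula of kind $B$ denotes a behaviour. A formula of kind $N$ denotes a thin conduct, which is either negative or full.
\end{proposition}

\begin{proof}
We use induction on the size of the formula, and omit $I_\Phi$. Thinness follows from Lemma~\ref{thin}. We use Lemma~\ref{wager} throughout.

\emph{Kind $N$.} The generators of $\one$ and of $\oc A$ lie in the conduct $\Neg$. So do those of $N\otimes N'$ and $N\oplus N'$, unless $N$ or $N'$ is full. In that case either there is no generator, or one of them is null.

If $N$ or $N'$ is negative, the tests of $N\with N'$ include $\Dai$, so it is negative. If both are full, so is $N\with N'$.

Finally, $P\parr N$ consists of the $h$ such that $h\ex a\in N$ for all $a\in P^\perp$. It is full if $P^\perp$ is empty or $N$ is full. Otherwise, for such an $h$, each $h\ex a$ has wager $0$ and non-zero mass. Hence $\mu(h)\ne0$ and $o\notin P^\perp$. So $P^\perp$ is negative, and Lemma~\ref{detect} gives $w(h)=0$.

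\emph{Kind $B$.} Behaviours are closed under negation, and include the empty and full conducts. It remains to consider a proper conduct $E^\bb$, where $E$ is the generating set of a $\otimes$, a $\oplus$ or an $\exists$. It suffices to show that $E$ and $E^\perp$ are wager-free.

The set $E$ is non-empty and has no null element. So none of the conducts from which it is built is full, and $E$ is wager-free. For $\oplus$ and $\exists$, the set $E$ is also inflatable, so $E^\perp$ is wager-free. For $A\otimes B$, with $A$ of kind $B$ or $N$, both factors are non-empty. If $t\in E^\perp$ and $a\in A$, then $t\ex a$ lies in $B^\perp$, which is wager-free. Lemma~\ref{detect} gives $w(t)=0$.
\end{proof}

\subsection{Interpretation of Proofs and Soundness}

\begin{definition}[Interpretation of proofs]
The project $I(\pi)$ is defined according to the last rule of $\pi$, whose premises are interpreted by $f=(0,F)$ and $g=(0,G)$. It does not depend on a basis.
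\begin{itemize}
\item An axiom gives $\Fax_{\id}$ on two copies of $|B|$. The rules $\one$ and $\top$ give the project $0_V$.
\item The rules $\parr$, $\bot$ and $\forall$ give $f$. The rules $\oplus$ and weakening give $\iota(f)$.
\item The rule $\otimes$ gives $f\otimes g$, and a cut gives $(0,F\ex G)$.
\item The rule $\with$ gives the balanced project whose dialect is the disjoint union of those of $f$ and $g$, and which acts as $\iota(f)$ on one part and as $\iota(g)$ on the other.
\item Promotion gives $f^{\oc}$, and contraction gives $\delta^{-1}(f)$.
\item For the rule $\exists$, choose a bijective relocation $v:|B'|\to U$. One exists because both sets have finite positive measure in (I), and infinite measure in (P). Let $u:|B[B'/X]|\to|B|$ apply $v$ at the occurrences of $X$, and the identity on all other parts and coordinates. The rule gives $u(f)$.
\end{itemize}
\end{definition}

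The clause for $\with$ is a balanced form of the sum of the premises. The clause for contraction follows the single-state contraction of \cite[Section~7.1]{exp}.

\begin{definition}[Regularity]
A proof is \emph{regular} for $\Phi$ if:
\begin{enumerate}
\item in each weakening, $N$ is not full;
\item in each promotion, $A$ is not full;
\item in no $\with$ rule is one of $B_1,B_2$ full and the other proper.
\end{enumerate}
At each rule, this is required for all bases that agree with $\Phi$ outside the eigenvariables of the $\forall$ rules below it.
\end{definition}

The first condition always holds for $N=\oc A$, which is the weakening rule of ordinary Elementary Linear Logic.

\begin{theorem}[Soundness]\label{main}
Let $\pi$ be a proof of $\vdash\Sigma$ in $\ELLp$. In both settings, $I(\pi)$ is successful, and it belongs to $I_\Phi(\vdash\Sigma)$ for every basis $\Phi$ for which $\pi$ is regular.
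\end{theorem}

\begin{proof}
Success is clear for every clause except cut. There, an alternating walk between two partial involutions is determined by its first point, and its reverse is again such a walk. So $F\ex G$ is a partial involution with weights $1$.

For membership we use induction on $\pi$ and Lemma~\ref{tests}. We omit $I_\Phi$, and write $\gamma,\gamma'$ for products of tests of the contexts of the premises. Thus a premise $\vdash\Sigma,A$ tells us that $f\ex\gamma\in A$ for all $\gamma$.

\emph{Axiom and constants.} By \eqref{adj}, $\sca{\Fax_{\id},a\otimes t}=\sca{a,t}\ne0,\infty$ for $a\in B$ and $t\in B^\perp$. We have $0_\emptyset\in\one$. The formula $\bot$ need only be tested against $0_\emptyset$, and $\top$ has no test.

\emph{Multiplicatives.} The rule $\parr$ does not change the conduct. For $\otimes$, we have $(f\otimes g)\ex(\gamma\otimes\gamma')=(f\ex\gamma)\otimes(g\ex\gamma')\in A\otimes A'$.

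\emph{Cut.} We have $\sca{f\ex g,\gamma\otimes\gamma'}=\sca{f\ex\gamma,g\ex\gamma'}\ne0,\infty$, so $f\ex g$ lies in the conduct of the conclusion. Its wager is $0$ or $\infty$, because $m(1)=\infty$. In the first case $f\ex g=I(\pi)$. In the second, $f\ex g$ is null and the conduct is full.

\emph{Additives.} For $\oplus$, we have $\iota(f)\ex\gamma=\iota(f\ex\gamma)\in B_1\oplus B_2$. For $\with$, \eqref{split} gives $I(\pi)\approx p\,\iota(f)+q\,\iota(g)$ with $p,q>0$. By symmetry it is enough to test against $\gamma\otimes\iota(t)$ with $t\in B_1^\perp$. The behaviour $B_1$ contains $f\ex\gamma$ and has the test $t$, so it is proper and $w(t)=0$. By regularity $B_2$ is not full, so $w(g\ex\gamma)=0$. As $\iota(t)$ has no arrows on $|B_2|$,
\[\sca{I(\pi),\gamma\otimes\iota(t)}=p\,\sca{f\ex\gamma,t}+q\,\mu(t)\,w(g\ex\gamma)=p\,\sca{f\ex\gamma,t}\ne0,\infty .\]

\emph{Quantifiers.} For $\forall$, the tests $\gamma$ do not depend on $X$, so $f\ex\gamma$ lies in every term of the intersection. For $\exists$, the conduct $\cA=v(I_\Phi(B'))$ is a behaviour by Proposition~\ref{kinds}. Bijective relocations commute with orthogonals and with the generating operations of all connectives. By induction on $B$, it follows that $u$ maps $I_\Phi(B[B'/X])$ onto $I_{\Phi[X\mapsto\cA]}(B)$. Hence $u(f)\ex\gamma=u(f\ex\gamma)\in\exists X\,B$.

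\emph{Weakening.} By regularity and Proposition~\ref{kinds}, $N$ is negative. For $a\in N$ we therefore have $\sca{\iota(f),\gamma\otimes a}=\mu(a)\sca{f,\gamma}\ne0,\infty$.

\emph{Contraction.} For $h\in\sharp(B^\perp)$ we have $\sca{\delta^{-1}(f),\gamma\otimes h}=\sca{f,\gamma\otimes\delta(h)}$. By Proposition~\ref{ctr}, $\gamma\otimes\delta(h)$ is a product of tests of the premise.

\emph{Promotion.} By regularity and Proposition~\ref{kinds}, $A$ is wager-free. So Proposition~\ref{prom} applies.
\end{proof}

\section{Impossibility Results}\label{sec:neg}

We now justify the amendments. Let $L_\omega(V)$ be the graphing whose only edge is the identity of $V$, with weight $\omega$.

\begin{proposition}\label{nogo}
Suppose that $0<m(\omega)<\infty$ for some $\omega$. Consider any measurement on measure-inflating graphings which vanishes in the absence of circuits, and is given by \eqref{meas} on measure-preserving ones. Then it fails the trefoil property.
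\end{proposition}

\begin{proof}
Let $u$ be a dilation from $V=[0,1]$ onto $W=[2,4]$. The graphing of $\Fax_u$ forms no circuit with $L_\omega(V)$ or with $L_1(W)$. The trefoil property for these three graphings would give $\meas{L_\omega(W),L_1(W)}=\meas{L_\omega(V),L_1(V)}$, that is, $2m(\omega)=m(\omega)$.
\end{proof}

Setting (I) is thus the model of \cite{exp} in exactly the cases where the trefoil property, which \cite{exp} takes from \cite{graphings}, is available. That setting has no proper behaviours, since two wager-free projects pair to $0$ or $\infty$. Setting (P) has them as soon as $0<m(\omega)<\infty$ for some $\omega$: take the conduct generated by the inflations of $(0,L_\omega([0,1]))$, which has the test $(0,L_1([0,1]))$.

\begin{proposition}\label{counter}
Theorem~\ref{main} becomes false if any one of the three conditions of regularity is omitted.
\end{proposition}

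\begin{proof}
(1) The formula $\oc\zero$ denotes the empty conduct, so $N=\wn\top\parr\one$ denotes a full one. Weakening $\vdash\one$ gives $\vdash\one,N^\perp$. Its tests include a null project $t\otimes o$ with $t\in\bot$. So this provable sequent denotes the empty conduct, whatever the basis, the measurement or the interpretation of proofs.

(2) The formula $B_0=(X^\perp\parr X)\otimes\zero$ denotes the empty conduct, so $a=(0,L_1(|B_0|))$ is one of its tests. An axiom and the instance $\vdash\zero,\top$ of the $\top$ rule give a proof of $\vdash B_0,\top$. Its interpretation $g$ contains an axiom link inside $|B_0|$, so $\sca{g,a}=\infty$. Promote it to $\vdash\wn B_0,\oc\top$. The execution of $g^{\oc}$ with $(0,\oc L_1(|B_0|))$ has infinite wager, so it is not in the negative conduct $\oc\top$.

(3) Let $\Phi(Y)$ be proper, with an element $y$ and a test $y'$. An axiom gives $\vdash Y\oplus B_0,Y^\perp$, and the proof of $\vdash B_0,\top$ above gives $\vdash Y\oplus B_0,\top$. From these we get $\vdash Y\oplus B_0,\ Y^\perp\with\top$. As $B_0$ is empty, $y'\otimes a$ is a test of $Y\oplus B_0$, and $\iota(y)$ is a test of $Y^\perp\with\top$. Their product pairs to $\infty$ with the interpretation of the proof, because the latter contains $g$.
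\end{proof}

\section{Soundness without Regularity}\label{sec:guards}

Regularity is restrictive under a quantifier, since $X$ also ranges over $\zero$ and $\top$. We now remove it by changing the interpretation.

Some restriction on the calculus is unavoidable as long as $\oc\zero\otimes\top$ denotes the empty conduct. Indeed, from $\vdash\wn\top,\oc\zero$ and $\vdash\top,\one$ one derives $\vdash\oc\zero\otimes\top,\ \wn\top\parr\one$. A cut with the sequent of Proposition~\ref{counter}(1) gives $\vdash\oc\zero\otimes\top,\ \one$, whose conduct is empty.

Let $\ELLp^-$ be $\ELLp$ with no formula of kind $N$ in the context of the $\top$ rule. By inspection of the rules, no sequent of $\ELLp^-$ contains both a formula of kind $B$ and one of kind $N$.

\begin{definition}[Guards]
Let $k=\Fax_{\id}$ on $U\sqcup U$. For a conduct $\cA$ on $V$, put
\[\up\cA=\{k\otimes t+\lambda0\mid t\in\cA^\perp,\ \lambda\in\R\}^\perp,\qquad\text{on }V\sqcup U\sqcup U .\]
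The interpretation $I^\circ_\Phi$ is defined as $I_\Phi$, except that the formulas
\[\oc B,\qquad B\with B',\qquad P\parr B,\qquad P\parr N\]
denote respectively
\[\oc\up B,\qquad\up B\with\up B',\qquad\up(P\parr B),\qquad\up(P\parr N)\cap\Neg .\]
Their duals denote the orthogonal conducts.
\end{definition}

\begin{theorem}\label{guarded}
In both settings, each proof of $\vdash\Sigma$ in $\ELLp^-$ is interpreted by a successful project which belongs to $I^\circ_\Phi(\vdash\Sigma)$ for every basis $\Phi$.
\end{theorem}

\begin{proof}
By Lemma~\ref{wager}, $\up\cA$ is a behaviour whenever $\cA^\perp$ is full or wager-free. This applies when $\cA$ is a behaviour, and when it is the $\parr$ of a behaviour and the orthogonal of a negative conduct. The other cases of Proposition~\ref{kinds} are unchanged and do not use thinness. So formulas of kind $B$ denote behaviours, and those of kind $N$ now always denote negative conducts.

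Let $f$ be successful on $W$, with $f\ex\gamma\in\cA$. We use two operations.
\begin{itemize}
\item \emph{Supplying a guard.} The project $f\otimes k$ is successful, and $(f\otimes k)\ex\gamma\in(\up(\cA^\perp))^\perp$.
\item \emph{Guarding.} Relocate the whole of $W$ into $U$, and let $e_0,e_1$ be the resulting maps into the two copies of $U$. The project $f^*=\Fax_{e_0}\otimes e_1(f)$ is successful, and $k\ex f^*=f$. Every arrow of $f^*$ starting in $W$ leaves $W$, so $f^*$ forms no circuit with $\gamma$. If $w(\gamma)=0$, then $f^*\ex\gamma$ has wager $0$ and mass $\mu(\gamma)$. It lies in $\up\cA$, because $\sca{f^*\ex\gamma,k\otimes t+\lambda0}=\sca{f\ex\gamma,t}$.
\end{itemize}
Interpret proofs as before, with the following insertions. Supply a guard after forming $N\otimes B$ or $N\otimes P$, before a $\oplus$ rule, and for each formula of kind $B$ in the context of a promotion. Guard after forming $P\parr B$ or $P\parr N$, before a $\with$ rule (on both premises), and just before promoting a formula of kind $B$.

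We check that $w(\gamma)=0$ wherever it is needed. Proposition~\ref{prom} only uses balanced $\gamma$. For $P\parr N$ the context has kind $P$, so $\gamma\in\Neg$ and hence $f^*\ex\gamma\in\Neg$. For $P\parr B$ and $\with$, the context has kinds $B$ and $P$, so $w(\gamma)=0$ unless one of its formulas of kind $B$ is empty. In that case either the context has no product of tests, or it has a null one, and then the active conducts and their guarded forms are full. Either way the conclusion has nothing to pass.

The proof of Theorem~\ref{main} used regularity only to know that $N$ is negative in a weakening, and that the premises of $\with$ and of promotion have wager $0$ when executed against $\gamma$. Both facts now hold, so that proof applies.
\end{proof}

\section{Conclusion and Perspectives}

Once states are read as digits, the elementary exponential requires two maps: the shuffle $\sigma$, and the map $\theta$ built from it. The rest of soundness is associativity of execution, together with the control of wagers. That control is lost at full conducts, which is where the statement of \cite{exp} fails, and guards restore it. It would be interesting to know whether the model of full linear logic in \cite{full}, which builds on the same analysis of types, admits the same treatment.

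\end{document}
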